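\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}

\newcommand{\norm}[1]{\|#1\|}
\def\Re{\mathop{\mathrm{Re}}\nolimits}
\def\Im{\mathop{\mathrm{Im}}\nolimits}
\def\R{{\mathbb{R}}}
\def\C{{\mathbb{C}}}
\def\H{{\mathcal{H}}}
\def\<{{\langle}}
\def\>{{\rangle}}
\def\ep{{\varepsilon}}

\title[A multiplier proof of uniform resolvent estimates]{A multiplier proof of uniform resolvent and Kato smoothing estimates for fractional operators with Hardy potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
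Let $n\ge2$, $0<\sigma<n/2$ and $H=(-\Delta)^\sigma+V(x)$, where $V$ belongs to the class of repulsive potentials introduced by Mizutani and Yao. This class contains every subcritical Hardy potential $a|x|^{-2\sigma}$. We give a short proof of their {\it uniform resolvent estimate} of Kato--Yajima type, under the same assumption and for the whole range of exponents. We test the equation once against $Mu$, where $M$ is an explicit bounded function of the generator of dilations. The positivity of $[H,iM]$ follows from one resolvent identity and one integration by parts. No regularized resolvent, differential inequality, almost analytic extension or interpolation theorem is used. The same multiplier gives the {\it Kato smoothing estimates} directly. It also applies to inhomogeneous symbols, to variable coefficients and, on the orthogonal complement of the radial functions, to the critical Hardy potential.
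\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and problems}
The model for this paper is the operator $(-\Delta)^\sigma+a|x|^{-2\sigma}$ on $\R^n$ with $0<\sigma<n/2$. The admissible values of $a$ are governed by Hardy's inequality (see \cite[Theorem 2.5]{Her}): with $|D|=(-\Delta)^{1/2}$,
\begin{equation}
\label{Hardy}
\big\||x|^{-s}|D|^{-s}\big\|_{L^2\to L^2}=C_{s,n}^{-1/2},\quad
C_{s,n}=4^s\,\frac{\Gamma\left(\frac{n+2s}{4}\right)^2}{\Gamma\left(\frac{n-2s}{4}\right)^2},\quad 0<s<\frac n2.
\end{equation}
The coupling constant is called subcritical if $a>-C_{\sigma,n}$ and critical if $a=-C_{\sigma,n}$. More generally, let $H=(-\Delta)^\sigma+V$ with a repulsive potential $V$, and set
\begin{equation}
\label{G}
G=|x|^{-\sigma+\gamma}|D|^\gamma,\quad \sigma-n/2<\gamma<\sigma-1/2.
\end{equation}
We are concerned with two global estimates.
\begin{itemize}
\item {\it Uniform resolvent estimates:} $G(H-z)^{-1}G^*$ is bounded on $L^2$ uniformly in $z\in\C\setminus[0,\infty)$. Following Kato--Yajima \cite{KaYa}, one then calls $G$ $H$-supersmooth.
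\item {\it Kato smoothing estimates:} $\norm{Ge^{-itH}\psi_0}_{L^2_tL^2_x}\lesssim\norm{\psi_0}_{L^2_x}$, together with the corresponding bound for the inhomogeneous equation.
\end{itemize}

For $V\equiv0$ we refer to \cite{KaYa} and \cite{Hos}, and for $\sigma=1$ with potentials of inverse-square type to Burq et al.\ \cite{BPST1,BPST2}. The general case is due to Mizutani--Yao \cite{MiYa}. The uniform resolvent estimate is the central theorem of their paper, and their Strichartz and uniform Sobolev estimates are derived from it.

The proof in \cite{MiYa} extends Hoshiro's version \cite{Hos} of Mourre's theory \cite{Mou}. With $A$ the generator of dilations, one inverts $H-z-i\ep[H,iA]$, puts $\ep$-dependent weights on both sides, and solves a nonlinear differential inequality in $\ep$. The abstract form of this argument is the method of the weakly conjugate operator \cite{BKM,BoMa,Ric}, which is proved by the same kind of differential inequality.

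There is an older and more direct idea, due to Putnam \cite{Put} and Kato \cite{Kat}: look for a {\it bounded} operator $M$ with $[H,iM]\gtrsim G^*G$. The purpose of this paper is to show that, under exactly the hypotheses of \cite{MiYa}, such an $M$ can be written down and checked by hand. For small $\alpha>0$ and large $R$, it is
\begin{equation}
\label{M}
M=\int_{|r|\ge R}\Big(1-\frac{R^\alpha}{|r|^\alpha}\Big)\frac{A}{r^2+A^2}\,dr.
\end{equation}
Both estimates then follow in a few lines.

\subsection{Notations}
\begin{itemize}
\item $a\lesssim b$ means $a\le Cb$, where $C$ does not depend on the functions involved, on time or on the spectral parameter $z$. We put $\<\lambda\>=(1+\lambda^2)^{1/2}$.
\item $\norm{\cdot}$ is the norm of $L^2=L^2(\R^n)$, or the operator norm on $L^2$. The inner product $\<\cdot,\cdot\>$ and all sesquilinear forms are linear in the first variable.
\item $\H^\sigma$ is the Sobolev space with norm $(\norm{u}^2+\norm{|D|^\sigma u}^2)^{1/2}$, and $\H^{-\sigma}$ is its dual.
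\item $A=-i(x\cdot\nabla+n/2)$ is the self-adjoint generator of the unitary group $U_tf(x)=e^{itA}f(x)=e^{nt/2}f(e^tx)$.
\end{itemize}

\subsection{Main results}
For $j=0,1,2$ and $u,v\in C_0^\infty(\R^n)$, set
\begin{equation}
\label{forms}
H_j=(2\sigma)^j(-\Delta)^\sigma,\quad V_j=(-x\cdot\nabla)^jV,\quad Q_j(u,v)=\<(H_j+V_j)u,v\>,
\end{equation}
where $V$ is differentiated as a distribution. The following is Assumption A of \cite{MiYa}.

\begin{assumption}
\label{assumption_A}
The potential $V$ is real. For $j=0,1,2$, the function $V_j$ is locally integrable and $|V_j|^{1/2}(H_0+1)^{-1/2}$ is bounded on $L^2$. There is $K>0$ such that, for all $u\in C_0^\infty(\R^n)$,
\begin{gather}
\label{A1}
Q_0(u,u)\gtrsim\norm{|D|^\sigma u}^2,\\
\label{A2}
Q_1(u,u)\gtrsim\norm{|D|^\sigma u}^2,\qquad |Q_2(u,u)|\le KQ_1(u,u).
\end{gather}
\end{assumption}

Thus $Q_0,Q_1,Q_2$ extend to bounded Hermitian forms on $\H^\sigma$, where \eqref{A1} and \eqref{A2} remain true. By \eqref{A1}, $Q_0$ is closed on $\H^\sigma$, and $H=(-\Delta)^\sigma+V$ denotes the associated non-negative self-adjoint operator.

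\begin{example}
\label{example}
If $V=a|x|^{-2\sigma}$, then $Q_j=(2\sigma)^jQ_0$, so Assumption \ref{assumption_A} holds for $a>-C_{\sigma,n}$ by \eqref{Hardy}. It also holds for $V=a|x|^{-\mu}$ with $a>0$ and $0<\mu<2\sigma$. In the latter case $Q_1(u,u)$ is not bounded by a multiple of $\norm{|D|^\sigma u}^2$.
\end{example}

The main theorem is \cite[Theorem 1.3]{MiYa}.

\begin{theorem}
\label{theorem_1}
Let $n\ge2$, $0<\sigma<n/2$ and $\sigma-n/2<\gamma<\sigma-1/2$. Under Assumption \ref{assumption_A},
\begin{equation}
\label{resolvent}
\sup_{z\in\C\setminus[0,\infty)}\big\||x|^{-\sigma+\gamma}|D|^\gamma(H-z)^{-1}|D|^\gamma|x|^{-\sigma+\gamma}\big\|<\infty.
\end{equation}
For $\sigma>1/2$ the value $\gamma=0$ is allowed, so $|x|^{-\sigma}$ is $H$-supersmooth.
\end{theorem}

Its time-dependent counterpart is \cite[Theorem 1.6]{MiYa}. It concerns the solution
\begin{equation}
\label{Duhamel}
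\psi(t)=e^{-itH}\psi_0-i\int_0^te^{-i(t-t')H}F(t')\,dt'
\end{equation}
of the equation $(i\partial_t-H)\psi=F$.

\begin{theorem}
\label{theorem_2}
Under the hypotheses of Theorem \ref{theorem_1},
$$
\big\||x|^{-\sigma+\gamma}|D|^\gamma\psi\big\|_{L^2_tL^2_x}\lesssim\norm{\psi_0}+\big\||x|^{\sigma-\gamma}|D|^{-\gamma}F\big\|_{L^2_tL^2_x}.
$$
\end{theorem}

Apart from textbook facts (the spectral theorem, strongly continuous groups and the formula for the Riesz potential), the proofs of these two theorems use only Hardy's inequality \eqref{Hardy}.

\subsection{Further comments}

\begin{remark}[{\it Earlier multipliers}]
The scheme of testing the resolvent equation against a bounded monotone function of $A$ of fixed sign is taken from G\'erard \cite{Ger}; see also Gol\'enia--Jecko \cite{GoJe}. Those papers work in an energy interval on which a Mourre estimate holds, and they control the error terms by Helffer--Sj\"ostrand commutator expansions. Here there is no energy localization, and the errors have to be measured in the norm $Q_1(u,u)^{1/2}$, for which $A$ is not symmetric.

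Soffer \cite{Sof} obtained global positive commutators with $\tanh(A/R)$ for $-\Delta+V$, assuming that $V$ is dilation analytic. Our $M$ is instead an average of the operators $\arctan(A/r)$, $r\ge R$, and two commutators of $H$ suffice. That the arctangent gives positive commutators beyond Kato's analyticity criterion was shown recently by Frank--Ivanisvili \cite{FrIv}, through a kernel computation for $i[\arctan P,\arctan Q]$. None of these results is used below. The new step is Theorem \ref{theorem_M}, with its elementary proof.
\end{remark}

\begin{remark}[{\it The weights}]
In \cite{MiYa}, weights in $A$ are converted into weights in $x$ by two separate arguments, according to whether $\gamma\le\sigma-1$. The second one uses Stein interpolation with the bound on $|x|^{-1}|D|^{-1}$ as an endpoint, and therefore needs $n\ge3$ as written. Lemma \ref{lemma_weight} treats all $\gamma$ and all $n\ge2$ together.
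\end{remark}

\begin{remark}[{\it Scope}]
The Strichartz and uniform Sobolev estimates are deduced in \cite[Sections 3 and 4]{MiYa} from the case $\gamma=0$ of Theorems \ref{theorem_1} and \ref{theorem_2} and from estimates for $(-\Delta)^\sigma$, by the perturbation method of Rodnianski--Schlag \cite{RoSc}. That deduction is unchanged and is not repeated here. Nor do we reprove the existence of the boundary values of the resolvent \cite[Corollary 1.5]{MiYa}, which is stated there under an additional hypothesis.
\end{remark}

\subsection{Outline of the paper}
{\it Section \ref{section_2}} contains the complete proofs of Theorems \ref{theorem_1} and \ref{theorem_2}. The idea is as follows. Put $u_r=(r+iA)^{-1}u$. A resolvent identity shows that the commutator of $H$ with $A(r^2+A^2)^{-1}$, evaluated at $u$, equals $-\phi'(r)$ up to an error of size $|r|^{-1}Q_1(u_{\pm r},u_{\pm r})$, where $\phi(r)$ is comparable to $rQ_1(u_r,u_r)$. Integrating by parts against the weight in \eqref{M} turns $-\phi'(r)$ into a positive term of size $(R/|r|)^{\alpha}Q_1(u_r,u_r)$. This absorbs the error when $R$ is large.

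{\it Sections \ref{section_3} and \ref{section_4}} record that the same proof covers other principal parts and the critical coupling constant.

\section{Uniform resolvent and Kato smoothing estimates}
\label{section_2}

For $f,g\in C_0^\infty(\R^n)$ we have $(iAf)\overline g+f\,\overline{iAg}=\operatorname{div}(xf\overline g)$ and $\widehat{Af}=-A\hat f$. Integrating by parts in $x$ for $V_j$, and in $\xi$ for $H_j$, we get
\begin{equation}
\label{commutators}
Q_j(iAf,g)+Q_j(f,iAg)=Q_{j+1}(f,g),\quad j=0,1.
\end{equation}
In other words, $Q_1$ and $Q_2$ are the forms of $[H,iA]$ and $[[H,iA],iA]$. We first rewrite \eqref{commutators} in terms of the bounded operators
$$
J_r=(r+iA)^{-1},\quad r\in\R\setminus\{0\}.
$$

\begin{lemma}
\label{lemma_J}
For $|r|>\sigma$, the operator $J_r$ is bounded on $\H^\sigma$ and is a smooth function of $r$, with
\begin{equation}
\label{J}
\partial_rJ_r=-J_r^2,\qquad |D|^\sigma J_r=J_{r+\sigma}|D|^\sigma.
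\end{equation}
For $f,g\in\H^\sigma$, real $a,b$ with $|a|,|b|>\sigma$, and $j=0,1$,
\begin{equation}
\label{identity}
Q_j(f,J_bg)+Q_j(J_af,g)=(a+b)Q_j(J_af,J_bg)+Q_{j+1}(J_af,J_bg).
\end{equation}
\end{lemma}

\begin{proof}
Since $|D|^\sigma U_t=e^{\sigma t}U_t|D|^\sigma$, the $U_t$ form a strongly continuous group on $\H^\sigma$ of norm at most $e^{\sigma|t|}$. For $\pm r>\sigma$ we have $J_r=\pm\int_0^\infty e^{-|r|t}U_{\mp t}\,dt$. So $J_r$ restricts to the resolvent of the generator of the group $U_{-t}$ on $\H^\sigma$, and \eqref{J} follows.

By \eqref{commutators},
$$
Q_j(U_tf,U_tg)-Q_j(f,g)=\int_0^tQ_{j+1}(U_\tau f,U_\tau g)\,d\tau
$$
for $f,g\in C_0^\infty(\R^n)$, and hence for $f,g\in\H^\sigma$ by density. Replace $f,g$ by $J_af,J_bg$, which lie in the domain of the generator, and differentiate at $t=0$. Since $iAJ_af=f-aJ_af$ and $iAJ_bg=g-bJ_bg$, this gives \eqref{identity}.
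\end{proof}

The next theorem is the heart of the paper. Note that $2\Im Q_0(u,Mu)$ is the quadratic form of $[H,iM]$.

\begin{theorem}
\label{theorem_M}
Let $1/2<\beta<1$ and $Y=\<A\>^{-\beta}|D|^\sigma$. Define $M$ by \eqref{M} with
$$
\alpha=2\beta-1,\qquad R=\max\{2\sigma,8K/\alpha\}.
$$
Then $M$ is self-adjoint, $-\pi\le M\le\pi$ and $M\H^\sigma\subset\H^\sigma$. For all $u\in\H^\sigma$,
\begin{align}
\label{M_bounded}
\norm{YMu}&\lesssim\norm{Yu},\\
\label{M_positive}
\norm{Yu}^2&\lesssim\Im Q_0(u,Mu).
\end{align}
\end{theorem}

To pass from $Y$ to $G$ we use a refinement of Hardy's inequality, which does not involve $H$.

\begin{lemma}
\label{lemma_weight}
Let $0<s<n/2$, $0<\beta<\min\{s,1\}$ and $T_s=|x|^{-s}|D|^{-s}$. Then $\norm{T_sw}\lesssim\norm{\<A\>^{-\beta}w}$ for all $w\in L^2$.
\end{lemma}

\begin{proof}
The operator
$$
T_sw(x)=c_{s,n}|x|^{-s}\int|x-y|^{s-n}w(y)\,dy
$$
is bounded by \eqref{Hardy} and commutes with $U_t$. Fix $\theta$ with $\beta<\theta<\min\{s,1\}$. For $p>0$ and $0<a\le b$,
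$$
0\le a^{-p}-b^{-p}\le a^{-p}\min\{1,p(b-a)/a\}\le p^\theta(b-a)^\theta a^{-p-\theta}.
$$
Apply this with $p=n-s$ to the numbers $|x-y|$ and $|e^tx-y|$, which differ by at most $2|t||x|$ when $|t|\le1$. We obtain the pointwise bound
$$
\big|e^{(s-n/2)t}U_tT_sw-T_sw\big|\lesssim|t|^\theta\big(U_tT_{s-\theta}|w|+T_{s-\theta}|w|\big),\quad|t|\le1.
$$
As $T_s$ and $T_{s-\theta}$ are bounded, it follows that $\norm{(U_t-1)T_s}\lesssim\min\{|t|^\theta,1\}$ for all $t\in\R$. By the spectral theorem,
$$
\norm{|A|^\beta T_sw}^2=c_\beta\int_\R\norm{(U_t-1)T_sw}^2\frac{dt}{|t|^{1+2\beta}}\lesssim\norm{w}^2.
$$
Thus $\<A\>^\beta T_s$ is bounded. Since $T_s$ commutes with bounded functions of $A$, we have $T_s=(\<A\>^\beta T_s)\<A\>^{-\beta}$, and the lemma follows.
\end{proof}

We deduce the main theorem first, and prove Theorem \ref{theorem_M} afterwards.

\begin{proof}[\underline{Proof of Theorem \ref{theorem_1}}]
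Put $s=\sigma-\gamma\in(1/2,n/2)$ and choose $\beta$ with $1/2<\beta<\min\{s,1\}$. Then $G=T_s|D|^\sigma$, so Lemma \ref{lemma_weight} gives
\begin{equation}
\label{GY}
\norm{Gv}\lesssim\norm{Yv},\quad v\in\H^\sigma.
\end{equation}
Let $f\in C_0^\infty(\R^n\setminus\{0\})$. Then $G^*f=|D|^\gamma|x|^{-s}f\in L^2$, because $\gamma>-n/2$. For $z\in\C\setminus[0,\infty)$, the function $u=(H-z)^{-1}G^*f$ lies in $\H^\sigma$ and satisfies
$$
Q_0(u,v)-z\<u,v\>=\<f,Gv\>,\quad v\in\H^\sigma.
$$
Take $v=(M\mp\pi)u$, where the sign is chosen so that $\pm\Im z\ge0$. Both $Q_0(u,u)$ and $\<u,v\>$ are real, and $(\Im z)\<u,v\>\le0$. Taking imaginary parts, we therefore get
$$
\Im Q_0(u,Mu)\le\Im\<f,Gv\>.
$$
Now \eqref{M_positive}, \eqref{GY} and \eqref{M_bounded} give
$$
\norm{Yu}^2\lesssim\norm f\,\norm{Yv}\lesssim\norm f\,\norm{Yu}.
$$
Since $\norm{Yu}$ is finite, $\norm{Gu}\lesssim\norm{Yu}\lesssim\norm f$ uniformly in $z$. Such $f$ are dense in $L^2$, so \eqref{resolvent} follows.
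\end{proof}

\begin{proof}[\underline{Proof of Theorem \ref{theorem_M}}]
Let $u\in\H^\sigma$. For $|r|\ge R$ and $N>R$, write
$$
u_r=J_ru,\quad E(r)=1-(R/|r|)^\alpha\in[0,1],\quad I_N=\{r\in\R: R\le|r|\le N\}.
$$

{\it Step 1: boundedness.} Set
$$
m_N(\zeta)=\int_{I_N}E(r)\frac{\zeta}{r^2+\zeta^2}\,dr,\qquad m=\lim_{N\to\infty}m_N,
$$
so that $M=m(A)$ by definition. For $\lambda\in\R$, $m_N(\lambda)$ is real and $|m_N(\lambda)|\le\pi$. Since $R\ge2\sigma$,
$$
|r^2+(\lambda-i\sigma)^2|=|r+\sigma+i\lambda|\,|r-\sigma-i\lambda|\ge r^2/4+\lambda^2,\quad|r|\ge R.
$$
Hence $m_N(\lambda-i\sigma)$ converges as well, and
$$
|m_N(\lambda-i\sigma)|\le\int_{|r|\ge R}\frac{|\lambda|+\sigma}{r^2/4+\lambda^2}\,dr\le2\pi+4.
$$
By partial fractions and \eqref{J},
\begin{equation}
\label{M_N}
m_N(A)u=\frac i2\int_{I_N}E(r)(u_r+u_{-r})\,dr
\end{equation}
and $|D|^\sigma m_N(A)u=m_N(A-i\sigma)|D|^\sigma u$. By the spectral theorem and dominated convergence, $m_N(A)u\to Mu$ in $\H^\sigma$ and $YMu=m(A-i\sigma)Yu$. This proves everything except \eqref{M_positive}.

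\smallskip
{\it Step 2: three cases of \eqref{identity}.} Put
$$
\norm v_Q=Q_1(v,v)^{1/2},\qquad\phi(r)=\Re Q_1(u_r,u).
$$
Since $Q_2$ is Hermitian, \eqref{A2} implies $|Q_2(f,g)|\le K\norm f_Q\norm g_Q$. We apply \eqref{identity} with $(j,f,g,a,b)$ equal to $(1,u,u,r,r)$, $(0,u,u,r,-r)$ and $(1,u_r,u,r,-r)$, in this order:
\begin{align}
\label{I1}
2\phi(r)&=2r\norm{u_r}_Q^2+Q_2(u_r,u_r),\\
\label{I2}
Q_0(u,u_{-r})+Q_0(u_r,u)&=Q_1(u_r,u_{-r}),\\
\label{I3}
Q_1(u_r,u_{-r})+Q_1(J_ru_r,u)&=Q_2(J_ru_r,u_{-r}).
\end{align}
As $|r|\ge K$, the identity \eqref{I1} gives
\begin{equation}
\label{phi}
\phi(r)/r\ge\tfrac12\norm{u_r}_Q^2.
\end{equation}
Together with $|\phi(r)|\le\norm{u_r}_Q\norm u_Q$, this shows that $\norm{J_ru}_Q\le2|r|^{-1}\norm u_Q$, and hence that $\phi(r)\to0$ as $|r|\to\infty$. The bound holds for every $u\in\H^\sigma$, so also $\norm{J_ru_r}_Q\le2|r|^{-1}\norm{u_r}_Q$.

By \eqref{J}, $\phi'(r)=-\Re Q_1(J_ru_r,u)$. The real parts of \eqref{I2} and \eqref{I3} therefore give
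\begin{equation}
\label{derivative}
\begin{aligned}
\Re Q_0(u,u_r+u_{-r})&=\phi'(r)+\Re Q_2(J_ru_r,u_{-r})\\
&\le\phi'(r)+\frac K{|r|}\big(\norm{u_r}_Q^2+\norm{u_{-r}}_Q^2\big).
\end{aligned}
\end{equation}

\smallskip
{\it Step 3: integration by parts.} Multiply \eqref{derivative} by $-E(r)$ and integrate over the symmetric set $I_N$. By \eqref{M_N}, and since $E(\pm R)=0$,
\begin{align*}
2\Im Q_0(u,m_N(A)u)\ge{}&\int_{I_N}\Big(E'(r)\phi(r)-\frac{2K}{|r|}\norm{u_r}_Q^2\Big)dr\\
&-E(N)\big(\phi(N)-\phi(-N)\big).
\end{align*}
We have $E'(r)=\alpha(R/|r|)^\alpha/r$. So \eqref{phi}, the choice of $R$ and $\alpha<1$ give
$$
E'(r)\phi(r)\ge\frac\alpha2\Big(\frac R{|r|}\Big)^\alpha\norm{u_r}_Q^2,\qquad
\frac{2K}{|r|}\le\frac\alpha4\,\frac R{|r|}\le\frac\alpha4\Big(\frac R{|r|}\Big)^\alpha.
$$
Letting $N\to\infty$, we arrive at
$$
2\Im Q_0(u,Mu)\ge\frac\alpha4\int_{|r|\ge R}\Big(\frac R{|r|}\Big)^\alpha\norm{u_r}_Q^2\,dr.
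$$
Finally, $\norm{u_r}_Q\gtrsim\norm{|D|^\sigma u_r}=\norm{J_{r+\sigma}|D|^\sigma u}$ by \eqref{A2} and \eqref{J}. Keeping only $R\<\lambda\>\le r\le2R\<\lambda\>$, we see that
$$
\int_R^\infty\frac{r^{-\alpha}\,dr}{(r+\sigma)^2+\lambda^2}\gtrsim\<\lambda\>^{-1-\alpha}=\<\lambda\>^{-2\beta},\quad\lambda\in\R.
$$
The spectral theorem for $A$ now yields \eqref{M_positive}.
\end{proof}

Theorem \ref{theorem_2} could be deduced from Theorem \ref{theorem_1} by Kato's theory of smooth operators. The direct proof is just as short.

\begin{proof}[\underline{Proof of Theorem \ref{theorem_2}}]
Choose $\beta$ as in the proof of Theorem \ref{theorem_1}, and write $F=G^*f$ with $f=|x|^{\sigma-\gamma}|D|^{-\gamma}F$. Suppose first that $\psi_0\in D(H)$ and $f\in C_0^\infty(\R\times(\R^n\setminus\{0\}))$. Then $\psi\in C^1(\R;L^2)\cap C(\R;D(H))$, and
$$
\frac d{dt}\<\psi,(M\mp\pi)\psi\>=2\Im Q_0(\psi,M\psi)+2\Im\<f,G(M\mp\pi)\psi\>.
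$$
Integrate over $[0,\tau]$ with the upper sign, and over $[-\tau,0]$ with the lower sign. Since $-\pi\le M\le\pi$, the integral of the left side is at most $2\pi\norm{\psi_0}^2$ in both cases. By \eqref{M_positive}, \eqref{GY} and \eqref{M_bounded}, the finite quantity $X=\norm{Y\psi}_{L^2([-\tau,\tau];L^2)}$ satisfies
$$
X^2\lesssim\norm{\psi_0}^2+\norm f_{L^2_tL^2_x}X.
$$
Hence $X\lesssim\norm{\psi_0}+\norm f_{L^2_tL^2_x}$. Letting $\tau\to\infty$ and using \eqref{GY} gives the estimate.

For general $\psi_0\in L^2$ and $f\in L^2_tL^2_x$, we have $F\in L^2_t\H^{-\sigma}$, and \eqref{Duhamel} is understood in $\H^{-\sigma}$. The distribution $|D|^\gamma\psi$ depends continuously on $(\psi_0,f)$, so the estimate extends by density.
\end{proof}

\section{Generalization to some dispersive operators}
\label{section_3}

Section \ref{section_2} used only the following facts: $H$ has form $Q_0$ and form domain $\H^\sigma$, and the $Q_j$ are bounded Hermitian forms on $\H^\sigma$ which satisfy \eqref{A2} and \eqref{commutators}. So the operators $H_j$ in \eqref{forms} may be replaced by either of the following families.
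\begin{itemize}
\item \underline{{\it Inhomogeneous symbols}}: $H_j=P_j(D)$, where $P_0\in C^2(\R^n\setminus\{0\})$ is non-negative, $P_j=(\xi\cdot\nabla)^jP_0$ and $|P_j(\xi)|\lesssim\<\xi\>^{2\sigma}$ for $j=0,1,2$.
\item \underline{{\it Variable coefficients}}: $\sigma=1$ and $H_j=-\nabla\cdot g_j(x)\nabla$, where $g_0$ is a real symmetric positive definite matrix of class $C^2$, $g_j=(2-x\cdot\nabla)^jg_0$, and $g_0,g_1$ are bounded.
\end{itemize}
The next statement contains \cite[Theorems 5.1 and 5.3]{MiYa}.

\begin{theorem}
Let $H_j$ be one of these families, and let Assumption \ref{assumption_A} hold for the forms $Q_j(u,v)=\<(H_j+V_j)u,v\>$. Then Theorems \ref{theorem_1} and \ref{theorem_2} hold for $H=H_0+V$.
\end{theorem}

\begin{proof}
The forms $Q_0$ and $Q_1$ are bounded on $\H^\sigma$, and so is $Q_2$ by \eqref{A2}. By \eqref{A1}, $Q_0$ is closed on $\H^\sigma$. For $f,g\in C_0^\infty(\R^n)$, the number $\<H_jU_tf,U_tg\>$ equals $\<P_j(e^tD)f,g\>$ in the first case and $e^{2t}\<g_j(e^{-t}x)\nabla f,\nabla g\>$ in the second. Differentiating at $t=0$, and treating $V_j$ as before, gives \eqref{commutators}.
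\end{proof}

\section{The critical constant case}
\label{section_4}

Let $H_{\mathrm{crit}}$ be the Friedrichs extension of $(-\Delta)^\sigma-C_{\sigma,n}|x|^{-2\sigma}$, and let $\Pi$ be the orthogonal projection onto the orthogonal complement of the radial functions. We quote one further result, due to Yafaev \cite{Yaf}: for $n\ge2$ and $0<\sigma<n/2$, there is $\widetilde C_{\sigma,n}>C_{\sigma,n}$ such that
\begin{equation}
\label{improved}
\widetilde C_{\sigma,n}\norm{|x|^{-\sigma}u}^2\le\norm{|D|^\sigma u}^2,\quad u\in\Pi\H^\sigma.
\end{equation}
With it we recover the Kato--Yajima estimate in \cite[Theorem 6.1]{MiYa}.

\begin{theorem}
Let $n\ge2$, $0<\sigma<n/2$, and let $G$ be as in \eqref{G}. Then
$$
\sup_{z\in\C\setminus[0,\infty)}\norm{G\,\Pi(H_{\mathrm{crit}}-z)^{-1}\Pi\,G^*}<\infty.
$$
\end{theorem}

\begin{proof}
The forms $Q_j=(2\sigma)^jQ_0$ are bounded on $\H^\sigma$ and satisfy \eqref{commutators}. By \eqref{improved}, the inequalities \eqref{A1} and \eqref{A2} hold on $\Pi\H^\sigma$, with $K=2\sigma$. As $H_{\mathrm{crit}}$ commutes with rotations, it is reduced by $\Pi$, and its part in $\Pi L^2$ has form domain $\Pi\H^\sigma$. The operators $J_r$ and $M$ preserve this space, because $\Pi$ commutes with $U_t$. Hence the proofs of Theorems \ref{theorem_M} and \ref{theorem_1} apply to $u=(H_{\mathrm{crit}}-z)^{-1}\Pi G^*f$, with $\Pi\H^\sigma$ in place of $\H^\sigma$.
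\end{proof}

\end{document}
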